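\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\pp}{{\rm pp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cone}{\mathrm{C}^1(A_{\mathcal{G}};A_{\mathcal{G}^*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
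\newtheorem{conds}[thm]{Conditions}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[A virial proof of the Fermi Golden Rule]{A virial proof of the Fermi
Golden Rule for embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fermi Golden Rule criterion of Faupin, M\o ller
and Skibsted in singular Mourre theory. It uses the virial identity and weak
compactness, and no Limiting Absorption Principle. It also requires less: one
commutator of the perturbation, unperturbed bound states in the domain of the
conjugate operator, and no information on perturbed bound states. Upper
semicontinuity of the point spectrum is obtained with no assumption on bound
states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\lambda$ be an eigenvalue embedded in the continuous spectrum of a
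self-adjoint operator $H$. The Fermi Golden Rule criterion says that
$H+\sigma V$ has no eigenvalue near $\lambda$ for small $\sigma\neq0$,
provided the formal second order correction to $\lambda$ has a definite
imaginary part. For dilation analytic operators this goes back to \cite{Si}.
A proof by Mourre's commutator method \cite{Mo} was given in \cite{AHS}.
Faupin, M\o ller and Skibsted \cite{FMS} established the criterion in
\emph{singular Mourre theory}, where the commutator of $H$ with the conjugate
operator $A$ need not be $H$-bounded and $A$ need not be self-adjoint. This
framework comes from \cite{Sk,GGM1} and covers massless Pauli-Fierz
Hamiltonians at any coupling.

Our purpose is to prove their theorem more simply. Let $P$ be the
eigenprojection of $H$ at $\lambda$, and let $\bar P=1-P$. Suppose that
$H+\sigma V$ has normalized eigenstates $\psi_\sigma$, with eigenvalues near
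$\lambda$, for arbitrarily small $\sigma\ne0$. If one inserts
$\psi_\sigma=P\psi_\sigma+\bar P\psi_\sigma$ into the virial identity, the terms
of first order in $\sigma$ cancel. The Mourre estimate then gives
\[
  \|\bar P\psi_\sigma\|\le C|\sigma|.
\]
A weak limit $w$ of $-\sigma^{-1}\bar P\psi_\sigma$ solves
$(H-\lambda)w=\bar PV\varphi$ \emph{in the Hilbert space}, for some unit vector
$\varphi\in\Ran P$. The Fermi Golden Rule condition forbids such a solution.

\subsection{Assumptions}\label{subsec:assumptions}

The setting is that of \cite{FMS}. The inner product of the complex Hilbert
space $\cH$ is linear in its second argument. We are given self-adjoint
operators $H$ and $M\ge0$, and a symmetric operator $R$ with
$\D(R)\supseteq\D(H)$. We write $\inp{H}=(1+H^2)^{1/2}$ and
$\|u\|_H=\|(H-\i)u\|$, and we use the Hilbert spaces
\begin{align*}
 \D&=\D(H)\cap\D(M), & \|u\|_\D^2&=\|u\|_H^2+\|Mu\|^2,\\
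 \cE&=\D(H)\cap\D(M^{1/2}), & \|u\|_\cE^2&=\|u\|_H^2+\|M^{1/2}u\|^2,\\
 \cG&=\D(|H|^{1/2})\cap\D(M^{1/2}), &
 \|u\|_\cG^2&=\|\inp{H}^{1/2}u\|^2+\|M^{1/2}u\|^2.
\end{align*}
Thus $\D\subseteq\cE\subseteq\cG\subseteq\cH\subseteq\cG^*$. The operator $M$
defines an element of $\cB(\cG;\cG^*)$. By duality and interpolation, so does
every symmetric operator defined on $\D(H)$.

The conjugate operator $A$ is closed, densely defined and maximal symmetric.
For a suitable sign, $W_t={\rm e}^{\pm\i tA}$, $t\ge0$, is then a
$C_0$-semigroup of isometries. With the same sign we put
$D_t=\pm t^{-1}(W_t-1)$, so that $D_tu\to\i Au$ as $t\to0^+$ for $u\in\D(A)$.

The following are \cite[Conditions 1.3]{FMS}.

\begin{conds}\label{cond:mourre}\leavevmode
\begin{enumerate}[\quad\normalfont (1)]
\item\label{c:M} $H\in\mathrm{C}^1(M)$, and the form $\i(HM-MH)$ on $\D$ is given
by an $H$-bounded operator $B$.
\item\label{c:mourre} On some interval $I\subseteq\R$ a Mourre estimate holds:
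for each $\eta\in I$,
\begin{equation}\label{eq:mourre}
  M+R\ge c_0-C_0\,(1-f_\eta(H))^2\inp{H}-K_0\quad\text{as forms on }\D.
\end{equation}
Here $c_0>0$, $C_0\in\R$ and the compact operator $K_0$ may depend on $\eta$, and
$f_\eta\in\mathrm{C}_0^\infty(\R;[0,1])$ equals $1$ near $\eta$.
\item\label{c:stable} $W_t$ and $W_t^*$ leave $\cG$ invariant, and for each
$u\in\cG$ the norms $\|W_tu\|_\cG$ and $\|W_t^*u\|_\cG$ are bounded for $0<t<1$.
\item\label{c:C2} $H\in\Cone$, its commutator is $H'=M+R$, and $H'\in\Cone$. We
write $H''=(H')'$.
\end{enumerate}
\end{conds}

\begin{remarks}\label{rk:notation}
We explain the notation. The two facts recalled here are all that we import
from commutator theory.
\begin{enumerate}[\quad\normalfont 1)]
\item By (\ref{c:stable}) and duality, $W_t$ acts on $\cG$ and on $\cG^*$. An
operator $T\in\cB(\cG;\cG^*)$ belongs to $\Cone$ if $TD_t-D_tT$ is bounded in
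$\cB(\cG;\cG^*)$ for $0<t\le1$. In that case the commutator $[T,\i A]$ exists as
the strong limit
\begin{equation}\label{eq:commutator}
  T'=\lim_{t\to0^+}(TD_t-D_tT)\in\cB(\cG;\cG^*),
\end{equation}
see \cite[Proposition 2.29]{GGM1}.
\item The class $\mathrm{C}^1(M)$ is that of \cite{ABG}. By
\cite[Theorem 6.2.10]{ABG}, (\ref{c:M}) implies that for non-real $z$ the
resolvent $(H-z)^{-1}$ preserves $\D(M)$, and that on $\D(M)$
\begin{equation}\label{eq:resolvent}
  [(H-z)^{-1},\i M]=-(H-z)^{-1}B(H-z)^{-1}.
\end{equation}
In particular $\D$ is dense in $\D(H)$, and hence in $\cH$.
\end{enumerate}
\end{remarks}

\begin{defn}\label{def:V1}
The class $\cV_1$ consists of the symmetric operators $V$ on $\D(H)$ with
$H$-bound zero such that $V\in\Cone$ and $V'$ agrees on $\D$ with an $H$-bounded
operator, again denoted by $V'$. Its norm is
$\|V\|_1=\|V(H-\i)^{-1}\|+\|V'(H-\i)^{-1}\|$.
\end{defn}

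For $V\in\cV_1$ the operator $H+V$ is self-adjoint on $\D(H)$. We write
$\sigma_\pp$ for the set of eigenvalues. For $\eta\in\R$ we let $P_\eta$ be the
orthogonal projection onto $\Ker(H-\eta)$, possibly zero, and
$\bar P_\eta=1-P_\eta$. The remaining two conditions concern an eigenvalue
$\lambda\in I$ of $H$ and a perturbation $V\in\cV_1$.

\begin{cond}\label{cond:domain}
$\Ran P_\lambda\subseteq\D(A)$.
\end{cond}

\begin{cond}\label{cond:fgr}
For every non-zero $\varphi\in\Ran P_\lambda$,
\[
  \limsup_{\epsilon\to0^+}\,
  \Im\inp{V\varphi,(H-\lambda-\i\epsilon)^{-1}\bar P_\lambda V\varphi}>0.
\]
\end{cond}

\begin{remark}\label{rk:fgr}
The Fermi Golden Rule condition of \cite[Condition 1.13]{FMS} reads
\[
  P_\lambda V\Im\big((H-\lambda-\i0)^{-1}\bar P_\lambda\big)VP_\lambda
  \ge cP_\lambda\quad\text{for some }c>0.
\]
It says that the expression in Condition \ref{cond:fgr} has a limit which is at
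least $c\|\varphi\|^2$. Hence it implies Condition \ref{cond:fgr}. We shall
never need to know that the limit exists.
\end{remark}

\subsection{Main results}\label{subsec:results}

We begin with upper semicontinuity of the point spectrum, which is a by-product
of the method.

\begin{thm}\label{thm:upper}
Assume Conditions \ref{cond:mourre}, and let $J\subseteq I$ be a compact
interval. The total multiplicity $m$ of the eigenvalues of $H$ in $J$ is finite.
If $V\in\cV_1$ and $\|V\|_1$ is small enough, the eigenvalues of $H+V$ in $J$
have total multiplicity at most $m$.
\end{thm}

Our main result is the Fermi Golden Rule criterion.

\begin{thm}\label{thm:fgr}
Assume Conditions \ref{cond:mourre}. Let $J\subseteq I$ be a compact interval
with $\sigma_\pp(H)\cap J=\{\lambda\}$, let $V\in\cV_1$, and assume Conditions
\ref{cond:domain} and \ref{cond:fgr}. Then there is $\sigma_0>0$ such that
\[
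  \sigma_\pp(H+\sigma V)\cap J=\emptyset
  \quad\text{for all real $\sigma$ with }0<|\sigma|<\sigma_0.
\]
\end{thm}

Theorem \ref{thm:fgr} contains \cite[Theorem 1.15]{FMS}, cf.\ Remark
\ref{rk:fgr}. That theorem assumes in addition that the eigenstates of $H$ with
eigenvalues in $I$ lie in $\D(A)\cap\D(M)$, that $\cE\cap\D(A^*)$ is dense in
$\D(A^*)$, and that one of the following holds:
\begin{enumerate}[\quad\normalfont i)]
\item These eigenstates lie in $\D(A^2)$, and $V'\in\Cone$.
\item $V$ belongs to a symmetric, star-shaped set of perturbations for which all
perturbed eigenstates $\psi$ with eigenvalues in $J$ lie in $\D(A)\cap\D(M)$ and
obey a uniform bound $\|A\psi\|\le C\|\psi\|$.
\end{enumerate}
None of these additions is needed here. Similarly, Theorem \ref{thm:upper} is
proved in \cite[Theorem 1.14]{FMS} for perturbations in a set as in ii). Whether
it holds under i) was left open there.

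The two cases of the criterion have different proofs in \cite{FMS}. Each rests
on its own reduced Limiting Absorption Principle, obtained by adapting the proof
of the main theorem of \cite{GGM1}. Case i) also uses H\"older continuity of the
boundary values in the energy and in $\sigma$, and an expansion of the
eigenvalues to second order. Case ii) also uses upper semicontinuity. Boundary
values of resolvents are likewise the basis of the proofs for $M=0$ in
\cite{AHS,HS,CGH} and \cite[Theorem A.7]{DS}. We replace these steps by one
identity, \eqref{eq:key} below. We do not recover the Limiting Absorption
Principles or the eigenvalue expansions of \cite{FMS}, which are of independent
interest.

The closest earlier arguments are the virial proofs for particular models
initiated in \cite{BFSS} and continued in \cite{Me,Go1,Go2}. The one sketched in
\cite{Go2} for a hyperbolic surface already uses only one commutator of $V$. In
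these works $A$ is corrected by a finite rank operator depending on $\sigma$ and
on auxiliary parameters, and positivity of the new commutator is obtained from a
Feshbach or Schur estimate. Here $A$ is not modified and no new positive
commutator estimate is needed.

When $M$ is unbounded, the virial identity makes sense only for eigenstates in
$\D(M^{1/2})$. We show in Theorem \ref{thm:virial} that this is automatic.
Results of that kind are known for Pauli-Fierz models \cite{Sk,GGM2,Mol}, and
abstractly under assumptions on three commutators \cite{FM}. Our proof borrows
the regularized resolvent of \cite{Mo}, in the form used in \cite{Sk,GGM1}, but
only needs its crudest bounds. If $M=0$, or in case ii), the eigenstates lie in
$\D(M^{1/2})$ by assumption, and the proof of Theorem \ref{thm:virial} can be
skipped.

Section \ref{sec:lemmas} contains three elementary lemmas, and Section
\ref{sec:virial} the virial theorem. Theorems \ref{thm:upper} and \ref{thm:fgr}
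are proved in Sections \ref{sec:upper} and \ref{sec:fgr}, independently of each
other. Conditions \ref{cond:mourre} are in force throughout.

\section{Elementary commutator estimates}\label{sec:lemmas}

The lemmas of this section are standard in substance, and we prove them for
completeness. The first one justifies opening a commutator. For $x,y\in\cH$ we
put
\[
  a(x,y)=\inp{x,Ay}\ \text{ if }y\in\D(A),\qquad
  a(x,y)=\inp{Ax,y}\ \text{ if }x\in\D(A).
\]
Thus $a(x,y)$ is defined as soon as one of its arguments lies in $\D(A)$.

\begin{lemma}\label{lem:open}
Let $T\in\Cone$ and $u,v\in\cG$, with $Tu\in\cH$ and $T^*v\in\cH$. Then
\begin{equation}\label{eq:open}
  \inp{v,T'u}=\i\,a(T^*v,u)-\i\,a(v,Tu),
\end{equation}
provided both terms on the right are defined.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator} the left-hand side is the limit of
$\inp{T^*v,D_tu}-\inp{v,D_tTu}$. It is therefore enough to show that
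$\inp{x,D_ty}\to\i\,a(x,y)$ whenever $a(x,y)$ is defined. This is clear for
$y\in\D(A)$. For $x\in\D(A)$, the relation $W_t^*W_t=1$ gives
$D_t^*x=-W_t^*D_tx$, and so
$\inp{x,D_ty}=-\inp{D_tx,W_ty}\to\i\inp{Ax,y}$.
\end{proof}

The second lemma draws the consequences of Condition \ref{cond:mourre}
(\ref{c:M}), cf.\ \cite{Sk,GGM1}. Its part (b) is used only in Section
\ref{sec:virial}. Let $b=\|B(H-\i)^{-1}\|$.

\begin{lemma}\label{lem:M}\leavevmode
\begin{enumerate}[\quad\normalfont (a)]
\item $\D$ is dense in $\cE$.
\item If $\epsilon>0$ and $\epsilon b\le1/2$, then
$S_\pm=H\mp\i(1+\epsilon M)$ maps $\D$ bijectively onto $\cH$, and
$\|u\|_H\le2\|S_\pm u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ let $\Lambda_n=\i n(H+\i n)^{-1}$. These contractions and their
adjoints tend strongly to $1$. By \eqref{eq:resolvent}, $\Lambda_n$ maps $\D(M)$
into $\D$, and $\|[M,\Lambda_n]\|\le b$.

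(a) The $\Lambda_n$ are uniformly bounded on $\D(M)$, hence by interpolation on
$\D(M^{1/2})$. Each $\Lambda_n$ is thus bounded from $\D(M^{1/2})$ to $\cE$. As
$\D(M)$ is dense in $\D(M^{1/2})$, the range of this map lies in the closure of
$\D$ in $\cE$. For $u\in\cE$ the sequence $\Lambda_nu$ is bounded in $\cE$, so it
tends to $u$ weakly in $\cE$. Hence $u$ lies in that closure too.

(b) For $u\in\D$,
\[
  \|S_\pm u\|^2=\|Hu\|^2+\|(1+\epsilon M)u\|^2\mp\epsilon\inp{u,Bu}
  \ge\tfrac12\|u\|_H^2+\epsilon^2\|Mu\|^2 .
\]
This gives the bound and shows that the range is closed. Let $v$ be orthogonal
to the range, and put $v_n=\Lambda_n^*v\in\D(H)$. For $x\in\D(M)$,
\[
  0=\inp{v,S_\pm\Lambda_nx}
  =\inp{Hv_n,x}\mp\i\big(\inp{v_n,x}+\epsilon\inp{v_n,Mx}
  +\epsilon\inp{v,[M,\Lambda_n]x}\big).
\]
So $x\mapsto\inp{v_n,Mx}$ is bounded, which means that $v_n\in\D(M)$. Taking
$x=v_n$ and then the imaginary part, we get
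$\|v_n\|^2\le\epsilon b\|v\|^2\le\frac12\|v\|^2$. Letting $n\to\infty$ gives
$v=0$.
\end{proof}

By part (a), the estimate \eqref{eq:mourre} holds on $\cE$, and the two meanings
of $V'$ in Definition \ref{def:V1} agree on $\cE$. The third lemma is the usual
removal of the compact term from \eqref{eq:mourre}.

\begin{lemma}\label{lem:mourre}
For $\eta\in I$ there is $C>0$ such that all $u\in\cE$ with $P_\eta u=0$ satisfy
\[
  \|u\|_H^2\le C\big(|\inp{u,H'u}|+\|(H-\eta)u\|^2\big).
\]
\end{lemma}

\begin{proof}
The function $(1-f_\eta(x))^2(1+x^2)^{1/2}$ is bounded by a multiple of
$(x-\eta)^2$. So \eqref{eq:mourre} gives
\[
  c_0\|u\|^2\le\inp{u,H'u}+C_1\|(H-\eta)u\|^2+\|u\|\,\|K_0u\|.
\]
Let $\Pi_\delta$ be the spectral projection of $H$ for the set
$\{0<|x-\eta|<\delta\}$. It tends strongly to $0$ as $\delta\to0$ and $K_0$ is
compact, so we may fix $\delta$ with $\|K_0\Pi_\delta\|\le c_0/2$. Since
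$P_\eta u=0$,
\[
  \|K_0u\|\le\tfrac12c_0\|u\|+\delta^{-1}\|K_0\|\,\|(H-\eta)u\|.
\]
The two inequalities give the asserted bound for $\|u\|^2$. Finally,
$\|u\|_H\le\|(H-\eta)u\|+|\eta-\i|\,\|u\|$.
\end{proof}

\section{Virial theorem for the perturbed operator}\label{sec:virial}

In this section we show that the virial identity holds for all eigenstates. We
note first that if $\|V\|_1\le1/8$ and $(H+V-E)\psi=0$, then
$(H-\i)\psi=(E-\i)\psi-V\psi$, so that
\begin{equation}\label{eq:graph}
  \|\psi\|_H\le2|E-\i|\,\|\psi\|.
\end{equation}

\begin{thm}\label{thm:virial}
Let $V\in\cV_1$ with $\|V\|_1\le1/8$. Every eigenstate $\psi$ of $H+V$ lies in
$\cE$ and satisfies
\begin{equation}\label{eq:virial}
  \inp{\psi,(H'+V')\psi}=0.
\end{equation}
\end{thm}

\begin{proof}
Fix $E\in\R$, and put $L=H+V-E$ and $\cN=\cE\cap\Ker L$. For $\psi\in\cN$,
\eqref{eq:virial} is Lemma \ref{lem:open} with $T=L$ and $u=v=\psi$. Together
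with \eqref{eq:graph} it gives
\[
  \|M^{1/2}\psi\|^2=-\inp{\psi,(R+V')\psi}\le C\|\psi\|^2 .
\]
The norms of $\cE$ and $\cH$ are thus equivalent on $\cN$, and $\cN$ is closed in
$\cH$. It remains to show that a vector in $\Ker L$ which is orthogonal to $\cN$
must vanish.

Let $r=\|R(H-\i)^{-1}\|$ and $C_1=4(1+|E|)$. Take $0<\kappa\le1$ with
$\kappa b\le1/2$ and $\kappa rC_1\le1/2$, and consider
\[
  T_\epsilon=L-\i\epsilon H'-\i\mu,\qquad 0<\mu\le1,\quad0<\epsilon\le\kappa\mu.
\]
The constants $C_2$ and $C_3$ below do not depend on $\kappa$, $\mu$ or
$\epsilon$.

\smallskip
\noindent\textbf{Step 1}\, We show that $T_\epsilon$ maps $\D$ bijectively onto
$\cH$, with
\begin{equation}\label{eq:apriori}
  \mu^2\|u\|_H^2+\epsilon\mu\|u\|_\cE^2\le C_2\|T_\epsilon u\|^2 .
\end{equation}
Let $H_\epsilon=H+V-\i\epsilon H'$ on $\D$, so that
$H_\epsilon-\i=S_++(V-\i\epsilon R)$. Since $\epsilon r\le1/8$, Lemma \ref{lem:M}
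gives $\|(V-\i\epsilon R)u\|\le\frac14\|u\|_H\le\frac12\|S_+u\|$. Hence
$H_\epsilon-\i$ is bijective and $\|u\|_H\le4\|(H_\epsilon-\i)u\|$.

Now let $z$ lie on the segment from $\i$ to $E+\i\mu$, and put
$f=(H_\epsilon-z)u$. Then $\|u\|_H\le C_1(\|f\|+\|u\|)$. Taking the imaginary part
of $\inp{u,f}$ and using $\Im z\ge\mu$ and $\epsilon rC_1\le\mu/2$, we get
\[
  \epsilon\|M^{1/2}u\|^2+\mu\|u\|^2
  \le\|u\|\,\|f\|+\epsilon r\|u\|\,\|u\|_H
  \le\tfrac32\|u\|\,\|f\|+\tfrac12\mu\|u\|^2 .
\]
Therefore
\[
  \mu\|u\|\le3\|f\|,\qquad \mu\|u\|_H\le4C_1\|f\|,\qquad
  \epsilon\mu\|M^{1/2}u\|^2\le\tfrac92\|f\|^2 .
\]
By the first bound, if a point of the segment lies in the resolvent set of
$H_\epsilon$, then so does the open disc of radius $\mu/3$ around it. Starting
from $\i$ we reach $z=E+\i\mu$, where $H_\epsilon-z=T_\epsilon$. The other two
bounds give \eqref{eq:apriori}. The same argument, with $S_-$, applies to
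$T_\epsilon^*=L+\i\epsilon H'+\i\mu$.

\smallskip
\noindent\textbf{Step 2}\, Put $Q_\mu=-\i\mu T_{\kappa\mu}^{-1}$. We show that for
all $\phi\in\cH$
\begin{equation}\label{eq:compare}
  \limsup_{\mu\to0^+}\,
  \big|\inp{\phi,Q_\mu\phi}+\i\mu\inp{\phi,(L-\i\mu)^{-1}\phi}\big|
  \le C_3\kappa\|\phi\|^2 .
\end{equation}
Since $\|Q_\mu\|\le3$ and $\|\mu(L-\i\mu)^{-1}\|\le1$, we may assume
$\phi\in\D(A)$. Fix $\mu$ and let
\[
  u_\epsilon=T_\epsilon^{-1}\phi,\qquad v_\epsilon=(T_\epsilon^*)^{-1}\phi,\qquad
  F(\epsilon)=\inp{\phi,u_\epsilon}.
\]
The invertible operator $T_\epsilon\in\cB(\D;\cH)$ is affine in $\epsilon$. So $F$
is smooth on $(0,\kappa\mu]$, and
$\d F/\d\epsilon=\i\inp{v_\epsilon,H'u_\epsilon}$. We insert
$H'=(T_\epsilon)'-V'+\i\epsilon H''$ and apply Lemma \ref{lem:open} to the
commutator $(T_\epsilon)'$. This is allowed because
$T_\epsilon u_\epsilon=T_\epsilon^*v_\epsilon=\phi\in\D(A)$. By Step 1,
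\begin{align}
  \Big|\frac{\d F}{\d\epsilon}\Big|
  &\le\|A\phi\|\big(\|u_\epsilon\|+\|v_\epsilon\|\big)
   +\|v_\epsilon\|\,\|u_\epsilon\|_H
   +\epsilon\|H''\|_{\cB(\cG;\cG^*)}\|v_\epsilon\|_\cE\|u_\epsilon\|_\cE\notag\\
  &\le C_3\big(\mu^{-1}\|A\phi\|\,\|\phi\|+\mu^{-2}\|\phi\|^2\big).
  \label{eq:derivative}
\end{align}
Next, $(L-\i\mu)u_\epsilon=\phi+\i\epsilon H'u_\epsilon$. As $\epsilon\to0$, the
left-hand side stays bounded in $\cH$ and the last term is $O(\epsilon^{1/2})$ in
$\cG^*$, both by \eqref{eq:apriori}. So $(L-\i\mu)u_\epsilon\to\phi$ weakly in
$\cH$, and $F(\epsilon)\to\inp{\phi,(L-\i\mu)^{-1}\phi}$. Integrating
\eqref{eq:derivative} over $(0,\kappa\mu]$ and multiplying by $\mu$, we bound the
absolute value in \eqref{eq:compare} by
$C_3\kappa(\mu\|A\phi\|\,\|\phi\|+\|\phi\|^2)$. This proves \eqref{eq:compare}.

\smallskip
\noindent\textbf{Step 3}\, Fix $\kappa$ so small that also $C_3\kappa\le1/2$. Let
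$\psi\in\Ker L$ be orthogonal to $\cN$. By \eqref{eq:apriori},
$\kappa\|Q_\mu\psi\|_\cE^2\le C_2\|\psi\|^2$. Hence $Q_\mu\psi$ has a weak limit $w$
in $\cE$ along some sequence $\mu\to0$. Since
\[
  LQ_\mu\psi=\i\mu\,(\kappa H'Q_\mu\psi+Q_\mu\psi-\psi)\to0\quad\text{in }\cG^*,
\]
we have $w\in\cN$, and so $\inp{\psi,w}=0$. On the other hand
$\i\mu(L-\i\mu)^{-1}\psi=-\psi$. Thus \eqref{eq:compare} with $\phi=\psi$ gives
$\|\psi\|^2\le\frac12\|\psi\|^2$, that is, $\psi=0$.
\end{proof}

\begin{cor}\label{cor:finite}
For $\eta\in I$, $\Ran P_\eta$ is a finite dimensional subspace of $\cE$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:virial} with $V=0$ and by \eqref{eq:mourre}, each
$\varphi\in\Ran P_\eta$ lies in $\cE$ and satisfies
$c_0\|\varphi\|^2\le\inp{\varphi,K_0\varphi}$. Since $K_0$ is compact,
$\Ran P_\eta$ contains no infinite orthonormal sequence.
\end{proof}

\section{Upper semicontinuity of point spectrum}\label{sec:upper}

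Theorem \ref{thm:upper} follows from a compactness property of eigenstates. The
argument resembles that of \cite[Proposition 4.3]{FMS}, with weak convergence in
$\cE$ taking the place of the bound on $\|A\psi\|$ assumed there.

\begin{prop}\label{prop:compact}
Let $J\subseteq I$ be a compact interval. Suppose $(H+V_n-E_n)\psi_n=0$, where
$\|\psi_n\|=1$, $E_n\in J$, $V_n\in\cV_1$ and $\|V_n\|_1\to0$. Then a subsequence
of $(\psi_n)$ converges in norm to an eigenstate of $H$ with eigenvalue in $J$.
\end{prop}

\begin{proof}
We may assume that $E_n\to\eta\in J$. By \eqref{eq:graph} and Theorem
\ref{thm:virial}, $\|\psi_n\|_H$ is bounded, $(H-\eta)\psi_n\to0$ and
$\inp{\psi_n,H'\psi_n}\to0$. As $R$ is $H$-bounded, $(\psi_n)$ is bounded in
$\cE$ for large $n$. Along a subsequence it converges weakly in $\cE$ to some
$\varphi\in\Ran P_\eta$, and then $P_\eta\psi_n\to\varphi$ in $\cE$ by Corollary
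\ref{cor:finite}. Hence $u_n=\bar P_\eta\psi_n$ satisfies
\[
  \inp{u_n,H'u_n}=\inp{\psi_n,H'\psi_n}-2\Re\inp{\psi_n,H'P_\eta\psi_n}
  +\inp{P_\eta\psi_n,H'P_\eta\psi_n}\to-\inp{\varphi,H'\varphi}=0 .
\]
Lemma \ref{lem:mourre} gives $u_n\to0$, and so $\psi_n\to\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Proposition \ref{prop:compact} with $V_n=0$ shows that $m<\infty$. If the second
assertion fails, there are $V_n$ with $\|V_n\|_1\to0$ such that $H+V_n$ has $m+1$
orthonormal eigenstates with eigenvalues in $J$. Along a subsequence these
converge to $m+1$ orthonormal eigenstates of $H$ with eigenvalues in $J$. This
contradicts the definition of $m$.
\end{proof}

\section{Fermi Golden Rule criterion}\label{sec:fgr}

We come to the central estimate: the distance from a perturbed eigenstate to
the unperturbed eigenspace is of first order in the perturbation, just as for
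an isolated eigenvalue.

\begin{prop}\label{prop:linear}
Let $J\subseteq I$ be a compact interval, and let $\eta\in J$ be such that
$\Ran P_\eta\subseteq\D(A)$. There is $C>0$ such that
\begin{equation}\label{eq:linear}
  \|\bar P_\eta\psi\|_H\le C\big(\|V\|_1+|E-\eta|\big)
\end{equation}
whenever $V\in\cV_1$, $\|V\|_1\le1/8$, $E\in J$, $(H+V-E)\psi=0$ and $\|\psi\|=1$.
\end{prop}

\begin{proof}
Put $\varphi=P_\eta\psi$ and $u=\bar P_\eta\psi$. By Theorem \ref{thm:virial},
$\psi$, $\varphi$ and $u$ lie in $\cE$. Let $U=V-E+\eta$ and
$\delta=\|V\|_1+|E-\eta|$. Then $U'=V'$, $\|U\|_1\le\delta$ and
\begin{equation}\label{eq:u}
  (H-\eta)u=-U\psi.
\end{equation}
Since $\varphi\in\D(A)$ and $(H-\eta)\varphi=0$, Lemma \ref{lem:open} with
$T=H-\eta$ and with $T=U$ gives
\[
  \inp{\varphi,H'\varphi}=0,\qquad
  \inp{u,H'\varphi}=-\i\inp{U\psi,A\varphi},\qquad
  \inp{\varphi,U'\varphi}=-2\Im\inp{U\varphi,A\varphi}.
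\]
Expanding $\psi=\varphi+u$, we therefore find
\begin{align*}
  \inp{\psi,H'\psi}&=\inp{u,H'u}+2\Im\inp{U\psi,A\varphi},\\
  \inp{\psi,U'\psi}&=\inp{u,U'\psi}+\inp{\varphi,U'u}
   -2\Im\inp{U\varphi,A\varphi}.
\end{align*}
By \eqref{eq:virial} the two lines add up to zero. Hence
\begin{equation}\label{eq:key}
  \inp{u,H'u}=-2\Im\inp{Uu,A\varphi}-\inp{u,U'\psi}-\inp{\varphi,U'u}.
\end{equation}
Every term on the right contains both the perturbation and $u$. The norms
$\|A\varphi\|$ and $\|\psi\|_H$ are uniformly bounded, by Corollary
\ref{cor:finite} and \eqref{eq:graph}. So \eqref{eq:key} and \eqref{eq:u} give
\[
  |\inp{u,H'u}|\le C_1\delta\|u\|_H,\qquad\|(H-\eta)u\|\le C_1\delta .
\]
By Lemma \ref{lem:mourre}, $\|u\|_H^2\le C_2(\delta\|u\|_H+\delta^2)$, which
implies \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fgr}]
Suppose the conclusion is false. Then there are $0\ne\sigma_n\to0$, $E_n\in J$
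and unit vectors $\psi_n$ with
\begin{equation}\label{eq:eigen}
  (H+\sigma_nV-E_n)\psi_n=0 .
\end{equation}
We may assume that $\|\sigma_nV\|_1\le1/8$ and that $E_n\to\eta\in J$. Either
$\eta=\lambda$ or $P_\eta=0$, and in both cases Proposition \ref{prop:linear}
applies. It gives $\|\bar P_\eta\psi_n\|_H\to0$. Hence $P_\eta\ne0$, and
$\eta=\lambda$. Since $P_\lambda$ has finite rank, we may also assume that
$\psi_n$ converges in $\D(H)$ to a unit vector $\varphi\in\Ran P_\lambda$.

Taking the inner product of \eqref{eq:eigen} with $\varphi$ gives
$(E_n-\lambda)\inp{\varphi,\psi_n}=\sigma_n\inp{V\varphi,\psi_n}$, so that
$E_n-\lambda=O(|\sigma_n|)$. By Proposition \ref{prop:linear} again, the vectors
\[
  w_n=-\sigma_n^{-1}\bar P_\lambda\psi_n
\]
are bounded in $\D(H)$. Let $w\in\D(H)$ be a weak limit of a subsequence.
Applying $\bar P_\lambda$ to \eqref{eq:eigen} gives
$(H-E_n)w_n=\bar P_\lambda V\psi_n$, and in the limit
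\[
  (H-\lambda)w=\bar P_\lambda V\varphi .
\]
Consequently, for every $\epsilon>0$,
\[
  \Im\inp{V\varphi,(H-\lambda-\i\epsilon)^{-1}\bar P_\lambda V\varphi}
  =\epsilon\,\|(H-\lambda-\i\epsilon)^{-1}(H-\lambda)w\|^2\le\epsilon\|w\|^2 .
\]
This contradicts Condition \ref{cond:fgr}.
\end{proof}

\end{document}
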